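\documentclass{amsart}

\DeclareMathOperator{\MUL}{MUL}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{One Bit of a Product Needs Superlinear Time or Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the Problem}
\label{problem}

Long multiplication needs very little scratch paper. Suppose that $x=\sum x_i2^i$ and $y=\sum y_j2^j$ are $n$-bit numbers and that we want $\MUL_n(x,y)$, the bit of weight $2^{n-1}$ in $xy$, usually called the \textit{middle bit}. Adding the columns from right to left takes $O(\log n)$ bits of memory, but it looks at the input about $n^2$ times. At the other extreme, $2n$ looks suffice if we memorize both numbers. Can any method get by with $O(n)$ looks and $o(n)$ bits of memory?

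The standard model for this question is the \textit{branching program}. This is a directed acyclic graph with a start node and two sinks, $0$ (reject) and $1$ (accept). Each node other than a sink queries one input bit and has an outgoing edge for each answer. The \textit{time} $T$ is the largest number of queries made on any input, and the \textit{space} $S\ge1$ is the logarithm of the number of nodes. (Logarithms are to base $2$.) Lower bounds in this model apply to Turing machines and to random-access machines that read their input a bit at a time.

For the problem of printing the whole product, Abrahamson \cite{abrahamson} proved a nearly quadratic lower bound on $TS$. For the middle bit alone, exponential lower bounds on the number of nodes have been proved in a succession of restricted models: ordered binary decision diagrams \cite{bryant}, oblivious programs of linear time \cite{gergov}, read-once programs \cite{ponzio,bw}, and read-$k$ programs \cite{sw}. The closest result is that of Sauerhoff and Woelfel \cite{sw}, who also obtain a time-space tradeoff for unrestricted \textit{multi-way} programs, whose queries return whole blocks of bits. None of this covers a program that is free to choose each bit it reads. For such programs, Ajtai \cite{ajtai} showed that a certain quadratic form needs superlinear time or linear space, and Beame, Saks, Sun, and Vee \cite{bssv} sharpened his bound to
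$$T=\Omega\left(n\sqrt{\log(n/S)/\log\log(n/S)}\right).$$
To our knowledge, it has remained open whether the middle bit can be computed in linear time and even logarithmic space.

We show that it cannot: linear time requires linear space. In fact, multiplication obeys the displayed bound with the square root removed.

\section{Two Suggestive Examples}
\label{examples}

The bounds of \cite{ajtai,bssv} rest on the fact that the quadratic form is not constant on any large rectangle of inputs. The middle bit is awkward for such an argument, because on most inputs it is easy.

\begin{example}
Let $c_d=\sum_{i+j=d}x_iy_j$ be the sum of column $d$, and for $0\le t<n$ put
$$E_t=\sum_{d=t}^{n-1}c_d2^d.$$
Since $0\le c_d\le n$, we have
\begin{equation}
\label{truncation}
E_0\equiv xy\pmod{2^n},\qquad E_0<n2^n,\qquad 0\le E_0-E_t<n2^t.
\end{equation}
We can compute $E_t$ with $2n$ queries and space $O(n-t+\log n)$, by reading $x$ upward while sliding a window of $n-t$ bits down $y$. Let us output bit $n-1$ of $E_t$.

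If $2^t$ divides $x$, then $E_t=E_0$ and the answer is right. Otherwise, let $2^v$ be the largest power of $2$ dividing $x$. For a random $y$, the residue $xy\bmod2^{n-1}$ is uniform among the multiples of $2^v$, and we can err only if it is less than $n2^t$. This has probability at most $n2^{t-n+1}$. Taking $t=\max\{0,\,n-1-\lceil\log(n/\eps)\rceil\}$, we see that time $2n$ and space $O(\log(n/\eps))$ suffice on all but an $\eps$ fraction of the inputs. (Small approximating programs appear already in \cite{sw}.)
\end{example}

The difficulty must therefore come from the rare inputs on which a carry travels a long way. Fix $\ell\ge2$, and call a pair $(x,y)$ \textit{small} if $xy\bmod2^n<2^{n-\ell}$.

\begin{example}
Take $n=8$ and $\ell=3$, so that a pair is small when its product is less than $32$ modulo $256$. The pairs $(1,8)$ and $(1,10)$ are small. Let us replace $1$ by some other $x'$.
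\begin{center}
\begin{tabular}{|r|r|r|r|r|}
\hline
$x'$               & 3  & 33          & 65           & 129 \\ \hline
$8x'\bmod256$      & 24 & 8           & 8            & 8   \\ \hline
$10x'\bmod256$     & 30 & \textbf{74} & \textbf{138} & 10  \\ \hline
$(x'-1)(10-8)$     & 4  & \textbf{64} & \textbf{128} & 256 \\ \hline
\end{tabular}
\end{center}
The shortest step keeps both pairs small, and so does the longest. The intermediate steps do not.
\end{example}

The explanation is the identity $xy-x'y-xy'+x'y'=(x-x')(y-y')$. If all four pairs are small, the left side is at distance less than $2^{n-\ell+1}$ from a multiple of $2^n$. Hence the four pairs cannot all be small when
\begin{equation}
\label{forbidden}
2^{n-\ell+1}\le|x-x'|\cdot|y-y'|\le2^{n-1}.
\end{equation}
Only about a $2^{-\ell}$ fraction of pairs are small, but (\ref{forbidden}) imposes a separate restriction at each of about $n/\ell$ scales of $|x-x'|$. We will see that a fast program with little memory cannot respect all of these restrictions at once.

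\section{Main Result}

\begin{theorem}
\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ be an integer, let $0\le\eps\le1$, and put $L=\min\{n,\log(1/\eps)\}$. If a branching program of time at most $kn$ and space $S$ agrees with $\MUL_n$ on all but an $\eps$ fraction of the inputs, then
$$S\ge k^{-Ck}L.$$
\end{theorem}

\begin{remarks}
For a program that makes no errors, $L=n$. The number $k$ may depend on $n$. We assume nothing about the order of the queries or the number of times that any one bit is read.

For fixed $k$ and $\eps\le1/n$, the bound is tight up to a constant factor. We do not claim that the dependence on $k$ is optimal.
\end{remarks}

A \textit{randomized} program of time $T$ and space $S$ is a probability distribution on programs with those bounds. It has \textit{error} $\eps$ if, on every input, it is wrong with probability at most $\eps$. The following companion result shows that the bound for exact programs does not extend to randomized programs of constant error.

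\begin{theorem}
\label{randomized}
For every integer $G$ with $2\le G\le n$ and every $0<\eps\le1/3$, there is a randomized program for $\MUL_n$ with error $\eps$, time $O(n\log n/\log G)$, and space $O(G\log(n/\eps))$.
\end{theorem}

The case $G=2$, with polynomially small error, is due to Wegener and Woelfel \cite{ww}.

\section{Corollaries to the Main Result}

\begin{corollary}
\label{tradeoff}
Every program that computes $\MUL_n$ in time $O(n)$ has $2^{\Omega(n)}$ nodes. More generally, if $n/S$ exceeds a suitable constant, then every program that computes $\MUL_n$ in space $S$ has time
$$T=\Omega\left(\frac{n\log(n/S)}{\log\log(n/S)}\right).$$
In particular, for fixed $\eta>0$, space $n^{1-\eta}$ forces $T=\Omega(n\log n/\log\log n)$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{main} with $\eps=0$ and $k=\max\{2,\lceil T/n\rceil\}$. It gives the first claim directly, and the others follow from $Ck\log k\ge\log(n/S)$.
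\end{proof}

\begin{corollary}
Fix $k\ge2$, and let $2^{-n}\le\eps\le1/n$. Among programs of time $kn$ that agree with $\MUL_n$ on all but an $\eps$ fraction of the inputs, the least possible space is $\Theta(\log(1/\eps))$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main} with the first example of Section~\ref{examples}.
\end{proof}

\begin{corollary}
Fix $0<\eta<1$, and let $2^{-n}\le\eps\le1/3$. For randomized programs that compute $\MUL_n$ in time $O(n)$ with error $\eps$, space $\Omega(\log(1/\eps))$ is necessary and space $O(n^\eta\log(1/\eps))$ is sufficient.
\end{corollary}
\begin{proof}
Some program in the distribution errs on at most an $\eps$ fraction of the inputs, and Theorem~\ref{main} applies to it. For the upper bound, take $G=\lceil n^{\eta/2}\rceil$ in Theorem~\ref{randomized}.
\end{proof}

\begin{corollary}
The bounds of Corollary~\ref{tradeoff} also hold for bit $n-1$ of the square of an $n$-bit number.
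\end{corollary}
\begin{proof}
We use the standard reduction (compare \cite{wegener}). Let $x$ and $y$ have $n'=\lfloor(n-1)/3\rfloor$ bits, and put $s=n-1-n'\ge2n'$. Bit $n-1$ of
$$(x+2^sy)^2=x^2+2^{s+1}xy+2^{2s}y^2$$
is $\MUL_{n'}(x,y)$.
\end{proof}

\section{Proof of the Main Result}

The proof has two halves. Lemma~\ref{program} takes any fast, small program and finds, among the inputs it accepts, two sets of bits that vary independently and almost freely. Lemma~\ref{arithmetic} uses (\ref{forbidden}) to show that the small pairs contain no such structure.

Several ingredients come from earlier work. Cutting a computation into segments and dividing these between two players is the method of \cite{brs,bjs}. The use of unequal shares, and the observation that the set of bits a player leaves unread does not depend on their values, come from \cite{ajtai,bssv}. The passage from the middle bit to a test on many bits of the product is in the spirit of \cite{sw}.

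We write $H$ for Shannon entropy and $I$ for mutual information. If $z$ is an input and $A$ a set of variables, then $z_A$ lists the values of those variables in a fixed order, and $z_{\bar A}$ lists the remaining values.

\begin{definition}
Let $U_1,\ldots,U_p,V_1,\ldots,V_p$ be disjoint sets of $b$ variables each. We call these sets \textit{blocks}, and we call a query \textit{marked} if its variable lies in a block. Given $\Gamma\subseteq\{1,\ldots,p\}$ and integers $a$ and $a'$, a \textit{left selection} is a set consisting of $a$ variables from each $U_\gamma$ with $\gamma\in\Gamma$. A \textit{right selection} consists of $a'$ variables from each $V_\gamma$ with $\gamma\in\Gamma$.
\end{definition}

\begin{lemma}
\label{program}
Let $K\ge2^{11}$ be an integer, and put
$$q=K^{-4},\qquad \alpha=q^{4K}/16,\qquad g=2^9/\alpha,\qquad p=g/\alpha,\qquad r=5K^5p.$$
Let $Q$ be a program on $N$ variables with space at most $\sigma$, and let blocks of size $b\ge3r\sigma$ be given as above. Suppose that $Q$ accepts at least $2^{N-5b}$ inputs with at most $Kpb$ marked queries each.

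Then there are a set $\Gamma$ of size $g$, integers $a,a'\ge8$, and a random triple $(Z,A,B)$, consisting of an input, a left selection, and a right selection, such that
\begin{enumerate}
\item[(i)] $Z$ is uniform on a set of at least $2^{N-6b}$ accepted inputs;
\item[(ii)] $Z_A$ and $Z_B$ are independent given $R=(A,B,Z_{\overline{A\cup B}})$; and
\item[(iii)] $H(Z_A\mid R)\ge\frac34ga$ and $H(Z_B\mid R)\ge\frac34ga'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$\delta=8Kq,\qquad h=\lfloor qb/2\rfloor,\qquad a=\lfloor\alpha b/2\rfloor,\qquad a'=K^2a,$$
and write $m=ga$ and $m'=ga'$. Because $b\ge r\ge p$, we have $qb\ge\alpha b\ge2^9$. It follows that
\begin{equation}
\label{sizes}
h\ge qb/4,\qquad a\ge\alpha b/4\ge8,\qquad a'\le b/2,\qquad m'\ge m\ge128b.
\end{equation}

We start by dividing the work between two players. The \textit{segment} from a node $v$ on an input $z$ is the path that starts at $v$ and follows $z$ until it has made $h$ marked queries or has reached a sink. A \textit{plan} consists of
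\begin{itemize}
\item nodes $v_0,\ldots,v_r$, where $v_0$ is the start node and $v_r$ the accepting sink;
\item a set $J\subseteq\{1,\ldots,r\}$; and
\item a set $\Gamma\subseteq\{1,\ldots,p\}$ of size $g$.
\end{itemize}
Given a plan and \textit{any} input $z$, segment number $j$ is the segment from $v_{j-1}$ on $z$. It is \textit{correct} if it ends at $v_j$. It belongs to Alice if $j\in J$ and to Bob otherwise. A player's \textit{view} is the list of that player's segments. Changing variables that a player does not query leaves that player's view unchanged.

Alice \textit{approves} $z$ if her segments are correct and, for each $\gamma\in\Gamma$, she queries at most $\delta b$ variables of $V_\gamma$. Bob \textit{approves} $z$ if his segments are correct and, for each $\gamma\in\Gamma$, he leaves at least $\alpha b$ variables of $U_\gamma$ unqueried. If both approve, then $Q$ accepts $z$.

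We claim that every input $z$ accepted with at most $Kpb$ marked queries is approved by both players under some plan. Since $rh>Kpb$, the accepting path splits into $r$ consecutive segments, the last few possibly empty. Their endpoints give $v_0,\ldots,v_r$. Now place each $j$ in $J$ independently with probability $q$. Let $X_\gamma$ be the number of variables of $U_\gamma$ that Bob leaves unqueried, provided that Alice makes at most $\delta b$ queries to $V_\gamma$; otherwise, let $X_\gamma=0$.

For at least $p/2$ indices $\gamma$, the path makes at most $2Kb$ queries to $U_\gamma\cup V_\gamma$. For such a $\gamma$, at least $b/2$ variables of $U_\gamma$ are queried at most $4K$ times. Fix one of them. With probability at least $q^{4K}$, every segment that queries it goes to Alice. Conditioned on this event, the expected number of her queries to $V_\gamma$ is at most
$$4Kh+q\cdot2Kb\le\delta b/2,$$
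so with conditional probability at least $1/2$ she makes at most $\delta b$ of them. Therefore
$$\Ex\sum_{\gamma=1}^pX_\gamma\ge\frac p2\cdot\frac b2\cdot\frac{q^{4K}}2=2\alpha pb.$$
Choose $J$ for which the sum is at least $2\alpha pb$. As $X_\gamma\le b$, at least $\alpha p=g$ indices have $X_\gamma\ge\alpha b$. Any $g$ of them serve as $\Gamma$, and the claim is proved.

There are at most $2^{r\sigma+r+p}\le2^b$ plans. We may therefore fix one for which the set $F$ of inputs approved by both players has $|F|\ge2^{N-6b}$.

For any input $z$, let $\cA(z)$ be the set of left selections containing no variable that Bob queries. Let $\cB(z)$ be the set of right selections containing no variable that Alice queries. Write $M$ and $M'$ for the total numbers of left and right selections. If $z\in F$, then by drawing a selection one variable at a time, and using $a\le\alpha b/2$ and $a'\le b/2$, we find
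\begin{equation}
\label{costs}
\frac{|\cA(z)|}{M}\ge\left(\frac\alpha2\right)^m\ge2^{-m'/8},
\qquad
\frac{|\cB(z)|}{M'}\ge(1-2\delta)^{m'}\ge2^{-m/8}.
\end{equation}
The first estimate uses $\log(2/\alpha)=16K\log K+5\le K^2/8$. The second uses $1-2\delta\ge2^{-4\delta}$ and $4\delta K^2=32/K\le1/8$. Thus the cost of naming either selection is small compared with the size of the \textit{other}; this is why we made the two sizes unequal.

Choose $Z$ uniformly from $F$, so that (i) holds. Given $Z$, choose $A\in\cA(Z)$ and $B\in\cB(Z)$ uniformly and independently.

For (ii), fix a value of $R$, and let $z$ be the input that completes it with $z_A=u$ and $z_B=u'$. The conditional probability of $(u,u')$ is proportional to
$$\frac{[\text{Alice approves $z$ and $B\in\cB(z)$}]}{|\cB(z)|}\cdot
\frac{[\text{Bob approves $z$ and $A\in\cA(z)$}]}{|\cA(z)|},$$
where brackets denote indicators and a fraction with numerator zero is zero. The first factor is determined by Alice's view. If it is nonzero at $(u,u')$, then she queries nothing in $B$, so it keeps the same value when $u'$ is changed. Hence the first factor is a function of $u$ alone. In the same way, the second is a function of $u'$ alone, and (ii) follows.

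For (iii), let $Z^*$ be obtained from $Z$ by replacing $Z_A$ with fresh uniform bits. Bob's view does not change, so $A\in\cA(Z^*)=\cA(Z)$. Consequently,
\begin{align*}
H(A,Z_{\bar A})+m&=H(Z^*,A)\le N+\Ex\log|\cA(Z)|,\\
H(A,Z_{\bar A})+H(Z_A\mid A,Z_{\bar A})&=H(Z,A)=\log|F|+\Ex\log|\cA(Z)|.
\end{align*}
Subtracting gives $H(Z_A\mid A,Z_{\bar A})\ge m-6b$. By (\ref{costs}), revealing $B$ as well costs only
$$I(Z_A;B\mid A,Z_{\bar A})\le H(B)-H(B\mid Z,A)\le\log M'-\Ex\log|\cB(Z)|\le m/8.$$
Using (ii) and then (\ref{sizes}), we conclude that
$$H(Z_A\mid R)=H(Z_A\mid A,B,Z_{\bar A})\ge m-6b-m/8\ge\tfrac34m.$$
With the players exchanged, the same argument gives
$$H(Z_B\mid R)\ge m'-6b-m'/8\ge\tfrac34m'.\qedhere$$
\end{proof}

We now choose blocks suited to multiplication.

\begin{definition}
Given $b$, put $\ell=4b+1$; from here on, ``small'' refers to this $\ell$. For $2\le\gamma\le\lfloor n/(2b)\rfloor-2$, the \textit{mirrored blocks} of index $\gamma$ are
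$$U_\gamma=\{x_{2b\gamma+2t}:0\le t<b\},\qquad V_\gamma=\{y_{n-2b(\gamma+1)-2t}:0\le t<b\}.$$
\end{definition}

These blocks are disjoint, and they avoid $x_0$ and the top $\ell$ bits of $y$. Moreover,
\begin{equation}
\label{mirror}
n-\ell+3\le i+j\le n-2\qquad\text{whenever $x_i\in U_\gamma$ and $y_j\in V_\gamma$.}
\end{equation}

\begin{example}
For $n=32$ and $b=2$, the blocks occupy the following positions. Within each column, an $x$-position and a $y$-position add up to $26$, $28$, or $30$.
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$\gamma$   & 2      & 3      & 4      & 5      & 6      \\ \hline
$U_\gamma$ & 8, 10  & 12, 14 & 16, 18 & 20, 22 & 24, 26 \\ \hline
$V_\gamma$ & 18, 20 & 14, 16 & 10, 12 & 6, 8   & 2, 4   \\ \hline
\end{tabular}
\end{center}
\end{example}

\begin{lemma}
\label{arithmetic}
Let $\Gamma$ index $g$ pairs of mirrored blocks, and let $a,a'\ge8$. Suppose that a random input $Z=(x,y)$ and random left and right selections $A$ and $B$ satisfy \textup{(ii)} and \textup{(iii)} of Lemma~\ref{program}. Then, with probability at least $1/16$, the pair $Z$ is not small.
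\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, let $e_\gamma$ be the entropy of $Z_{A\cap U_\gamma}$ given $R$ and the bits of $x$ above $U_\gamma$. Let $e'_\gamma$ be the entropy of $Z_{B\cap V_\gamma}$ given $R$ and the bits of $y$ above $V_\gamma$. By the chain rule and (iii), we have $\sum e_\gamma\ge\frac34ga$ and $\sum e'_\gamma\ge\frac34ga'$. So we may fix a $\gamma$ with
$$e_\gamma/a+e'_\gamma/a'\ge3/2.$$

Let $R'$ consist of $R$, the bits of $x$ above $U_\gamma$, and the bits of $y$ above $V_\gamma$. By (ii), the numbers $x$ and $y$ are independent given $R$. They therefore remain independent given $R'$, and
$$H(Z_{A\cap U_\gamma}\mid R')=e_\gamma,\qquad H(Z_{B\cap V_\gamma}\mid R')=e'_\gamma.$$
Given $R'$, draw an independent copy $(x',y')$ of $(x,y)$. Each of the four pairs $(x,y)$, $(x',y)$, $(x,y')$, $(x',y')$ has the same distribution as $Z$.

Let $\theta$ be the probability that $x$ and $x'$ differ on $U_\gamma$, and $\theta'$ the probability that $y$ and $y'$ differ on $V_\gamma$. Given $R'$, the copy carries no information about the original, so Fano's inequality yields $e_\gamma\le1+\theta a$ and $e'_\gamma\le1+\theta'a'$. Thus $\theta+\theta'\ge3/2-1/4$, and both differences occur with probability at least $1/4$.

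Suppose that they do. The highest bit at which $x$ and $x'$ differ is then some $x_i\in U_\gamma$. They can differ only in even positions, and $2^{i-2}+2^{i-4}+\cdots\le2^i/3$, so
$$\tfrac23\cdot2^i\le|x-x'|\le\tfrac43\cdot2^i.$$
Likewise $\frac23\cdot2^j\le|y-y'|\le\frac43\cdot2^j$ for some $y_j\in V_\gamma$. By (\ref{mirror}),
$$2^{n-\ell+1}<\tfrac49\cdot2^{i+j}\le|x-x'|\cdot|y-y'|\le\tfrac{16}9\cdot2^{i+j}<2^{n-1}.$$
This is the range (\ref{forbidden}), so one of the four pairs is not small. A union bound gives $4\Pr[Z\text{ is not small}]\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be the given program. Put $K=2^{10}k$, and take $p$ and $r$ from Lemma~\ref{program}. Then $p=2^{17}K^{32K}$ and $K\le k^{11}$, so
$$128pr=640K^5p^2\le K^{65K}\le k^{Ck}$$
with $C=2^{20}$. It is therefore enough to derive a contradiction from $L\ge128prS$. Assume this inequality, and set $b=\lfloor L/(16p)\rfloor$ and $\ell=4b+1$. We then have
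\begin{equation}
\label{choice}
b\ge8rS-1\ge3r(S+1),\qquad n\ge16pb,\qquad\eps\le2^{-16b}.
\end{equation}

Our first task is to turn $P$ into a program that accepts many small pairs and little else. Consider the subcube
$$\Lambda=\{(x,y):x\text{ is odd and }y<2^{n-\ell}\},$$
which has $N=2n-\ell-1$ free variables, and its subset
$$W=\{(x,y)\in\Lambda:xy\bmod2^n<y\}.$$
Every pair in $W$ is small. There are $2^{n-\ell-2}$ odd numbers $y$ between $2^{n-\ell-1}$ and $2^{n-\ell}$. Multiplication by such a $y$ permutes the odd residues modulo $2^n$, and at least $2^{n-\ell-2}$ of those residues are less than $y$. Hence
$$|W|\ge2^{2(n-\ell-2)}=2^{N-\ell-3}.$$

Because $(x-1)y=xy-y$ and $y<2^{n-1}$, a pair in $\Lambda$ belongs to $W$ exactly when $\MUL_n(x,y)=0$ and $\MUL_n(x-1,y)=1$. Since $x$ is odd, subtracting $1$ only clears $x_0$. Let $Q$ be the program on $\Lambda$ that tests the two conditions by running two copies of $P$ in turn. It has time at most $2kn$ and space at most $S+1$. An input on which $P$ errs is used for at most one point of $\Lambda$. So the number of points at which $Q$ misjudges membership in $W$ is at most
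\begin{equation}
\label{errors}
\eps2^{2n}\le2^{N+\ell+1-16b}\le2^{N-11b}.
\end{equation}
In particular, $Q$ accepts at least $2^{N-\ell-4}$ inputs.

Our second task is to choose which blocks to mark. There are $\lfloor n/(2b)\rfloor-3$ pairs of mirrored blocks, all made of free variables of $\Lambda$. By (\ref{choice}), we can form from them at least $n/(2bp)-2\ge n/(4bp)$ disjoint groups of $p$ pairs. Averaged over the accepted inputs, some group receives at most $8kpb$ queries. Mark that group. By Markov's inequality, at least half of the accepted inputs make at most $16kpb\le Kpb$ marked queries. There are thus at least $2^{N-\ell-5}\ge2^{N-5b}$ such inputs.

Lemma~\ref{program} now applies with $\sigma=S+1$. It supplies a triple $(Z,A,B)$ in which $Z$ is uniform on at least $2^{N-6b}$ accepted inputs. By Lemma~\ref{arithmetic}, at least $2^{N-6b-4}$ of these are not small, and so lie outside $W$. This contradicts (\ref{errors}).
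\end{proof}

\section{Proof of the Randomized Upper Bound}

We search for the column where the carry is decided, using residues modulo a random prime as fingerprints. Searching with fingerprints is the familiar way to compare two integers with little communication \cite{nisan}; for multiplication, compare \cite{ww}. The saving in time comes from testing $G$ columns at the cost of one. For any integer $t$, write $D_t=\sum_{i+j<t}x_iy_j2^{i+j}$, so that $E_t=D_n-D_t$ for $0\le t<n$.

\begin{lemma}
\label{sweep}
Let $\pi\ge2$, $0\le t\le n$, and $w\ge1$ be integers with $Gw\le2n$. The $G$ residues $D_{t+sw}\bmod\pi$, for $0\le s<G$, can be computed together with $O(n)$ queries and space $O(G\log\pi+\log n)$.
\end{lemma}

\begin{proof}
Regard bits with indices outside $0,\ldots,n-1$ as zero, and let $Y(u)=\sum_{j<u}y_j2^j$. Then
$$D_{t+sw}=\sum_ix_i2^i\,Y(t+sw-i).$$
A register holding $Y(u)\bmod\pi$ can move its argument up or down by one at the cost of one query.

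Divide the indices $i$ into runs of length $Gw$. In the run beginning at $i_0$, write $i=i_0+vw+f$ with $0\le v<G$ and $0\le f<w$. For a given $f$, the terms of all $G$ sums involve only $G$ bits of $x$ and the $2G-1$ values
$$Y(t-i_0+dw-f),\qquad|d|<G.$$
We keep these values in registers and take $f=0,1,\ldots,w-1$ in turn. Once the registers are initialized, the run costs at most $3Gw$ queries.

The initial arguments lie in an interval of length less than $2Gw$, which shifts by $Gw$ from one run to the next. One extra register can therefore supply the initial values, using $O(n)$ queries at the outset and $O(Gw)$ per run. There are $\lceil n/(Gw)\rceil$ runs, so the total is $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{randomized}]
Call $t\in\{0,\ldots,n-1\}$ \textit{critical} if $E_t=\mu2^{n-1}-e2^t$ for some integers $1\le\mu\le2n$ and $1\le e\le n$. Let
$$\cC=\{\mu2^{n-1}+e2^t:1\le\mu\le2n,\ |e|\le2n,\ 0\le t<n\}.$$
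We need three facts.
\begin{enumerate}
\item[(a)] The index $n-1$ is critical: take $\mu=c_{n-1}+1$ and $e=1$.
\item[(b)] If $t$ is not critical, then bit $n-1$ of $E_t$ is $\MUL_n(x,y)$. For otherwise some multiple $\mu2^{n-1}$ lies in $(E_t,E_0]$. By (\ref{truncation}), we have $1\le\mu\le2n$, and $\mu2^{n-1}-E_t$ is a positive multiple of $2^t$ less than $n2^t$. That would make $t$ critical.
\item[(c)] If $t$ is critical, then $E_t\in\cC$. If also $t\ge1$, then $E_{t-1}\in\cC$, because $E_{t-1}=\mu2^{n-1}+(c_{t-1}-2e)2^{t-1}$.
\end{enumerate}

Fix the input. The set $\cC\cup\{E_0,\ldots,E_{n-1}\}$ consists of $O(n^3)$ integers of $O(n)$ bits each, so only $O(n^7)$ primes divide a nonzero difference of two of them. Choose $\pi$ uniformly among the first $\lceil C'n^7/\eps\rceil$ primes, for a large constant $C'$. Then $\log\pi=O(\log(n/\eps))$, and with probability at least $1-\eps$ distinct members of the set have distinct residues. In that case $E_t\bmod\pi$ reveals whether $t$ is critical, and it identifies $E_t$ whenever $E_t\in\cC$.

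The program first computes $E_0=D_n$ modulo $\pi$ by Lemma~\ref{sweep}. If $0$ is critical, it knows $E_0$ and can answer. Otherwise, it maintains indices $t_0<t_1$ with $t_0$ not critical and $t_1$ critical, beginning by (a) with $0$ and $n-1$. In each round it sets $w=\lceil(t_1-t_0)/G\rceil$, so that $Gw\le2n$, and uses Lemma~\ref{sweep} to test every index $t_0+sw<t_1$ with $0\le s<G$. This yields a new pair at distance at most $w$. After at most $\lceil\log n/\log G\rceil$ rounds, $t_1=t_0+1$. By (c), the program can now identify $E_{t_0}$ from its residue, and by (b) this gives the answer. (If the residue matches no member of $\cC$, the prime was unlucky, and the program answers $0$.)

Each round takes $O(n)$ queries, and the space throughout, including that for $\pi$, is $O(G\log(n/\eps))$.
\end{proof}

\begin{remark}
Time here counts queries, as it does everywhere in this paper. The arithmetic between queries is not charged.
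\end{remark}

\end{document}
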